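\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fie}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\inv}{^{-1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\numberwithin{equation}{section}
\title{The geography of regular canonical double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We realize every pair of integers with $6\chi-5\le K^2\le 8\chi-16$, and every pair with
$K^2=8\chi\ge 40$, by a regular minimal surface whose canonical map has degree 2 onto a canonical
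surface. We also prove that all minimal surfaces with such a canonical map, regular or not, satisfy
$K^2\le 8\chi$ when $\chi$ is large. Hence their limit slopes form exactly the interval $[6,8]$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a minimal surface of general type whose canonical image is a surface, and let $S$ be a
smooth model of this image. Beauville \cite{Be} proved that if $p_g(S)\ne 0$, then $p_g(S)=p_g(X)$
and the canonical map of $S$ is birational. When this happens and $X\to S$ has degree at least 2,
one calls $X\to S$ a {\em good canonical cover} (\cite{CPT1}). The degree is at most 3 if $\chi(X)$
is large. In degree 2, the inequalities of Castelnuovo and of Bogomolov--Miyaoka--Yau give
\begin{equation}\label{old}
6\chi(X)-20\le 6p_g(X)-14\le K_X^2\le 9\chi(X).
\end{equation}

The first unbounded sequence of good canonical covers was found by Beauville (see \cite{Ca}), and
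two more appear in \cite{CPT1}. They have degree 2 and are irregular. Ciliberto, Pardini and Tovena
\cite{CPT2} obtained from them three sequences of regular examples, with $(\chi,K^2)$ equal to
$(4k,24k-12)$, $(5k,32k-12)$ and $(7k,48k-18)$. Later Nguyen Bin \cite{Bi} constructed regular
examples on the lines $K^2=8\chi-32$ and $K^2=8\chi-26$. So the slope $K^2/\chi$ of these surfaces
accumulates at $6$, $32/5$, $48/7$ and $8$; we know of no other value in the literature. For the
problem of finding all the limit slopes of surfaces with canonical map of given degree see
\cite{MP}, Question 5.6, and \cite{FP}, where countably many are found for degree 4.

Here we solve this problem for good canonical covers of degree 2, in a more precise form.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] Let $x,y$ be integers such that either $6x-5\le y\le 8x-16$, or $y=8x$ and $x\ge 5$.
Then there is a good canonical cover $X\to S$ of degree $2$ with $X$ minimal and
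$$q(X)=0;\quad \chi(X)=x;\quad K_X^2=y.$$
\item[(ii)] There is a constant $\chi_0$ such that every good canonical cover $X\to S$ of degree
$2$ with $X$ minimal and $\chi(X)\ge\chi_0$ satisfies $K_X^2\le 8\chi(X)$.
\end{enumerate}
In particular, the limits of $K^2_X/\chi(X)$ for $\chi(X)\to\infty$ are exactly the points of
$[6,8]$, and all of them are limits of slopes of regular surfaces.
\end{thm}

Thus for every large $\chi$ we find the maximum of $K^2$, and we decide for all but 30 integers
whether they occur as $K^2$.

Part (i) builds on Beauville's use of plane sections of a Kummer quartic, and on the idea of
\cite{CPT2} of killing the irregularity with a finite group. We let the group contain translations
of the abelian surface. These produce any number of double fibres, which raise the slope. An
automorphism of order 4 removes the irregularity and reaches all the residue classes of $K^2$ (see
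\S 2 and \S 3). For part (ii), the equivariant signature formula shows that if $K^2>8\chi$, then $S$
contains a curve of positive self-intersection and small canonical degree. We prove that there is
no such curve (see \S 4).
\bigskip

\paragraph{\bf Notation:} We work over $\C$. For a smooth projective surface $S$ we write $K_S$,
$p_g(S)$, $q(S)$ and $\chi(S)=\chi(\OO_S)$ for the usual invariants. A divisor class is called
effective if it contains an effective divisor, possibly zero. Numerical equivalence is denoted by
$\equiv$.

\section{Good canonical covers and a Kummer quartic}
This section collects the material for the construction. We will recognize good canonical covers as
follows.

\begin{lem}\label{criterion}
Let $X\to\pp^1$ be a fibred smooth surface with $p_g(X)\ge4$. Let $\si$ be an involution of $X$
that preserves each fibre and acts trivially on $H^0(K_X)$. Assume that the general fibre $F$ is an
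\'etale double cover of a smooth plane quartic $F/\si$, and that $H^0(K_X)\to H^0(K_F)^{\si}$ is
surjective. Then $X\to X/\si$ is birationally a good canonical cover, and every $(-1)$-curve of $X$
lies in a fibre.
\end{lem}
\begin{proof}
Let $S$ be a resolution of $X/\si$, so that $H^0(K_S)=H^0(K_X)$. The canonical map of $S$ embeds the
general fibre. Since $p_g(S)>3$, some canonical divisor contains a fibre, so $|K_S|$ also separates
general fibres. Hence it is birational. Finally, $(-1)$-curves are fixed components of $|K_X|$, and
$|K_X|$ is free on $F$.
\end{proof}

We recall two facts on quotients. If a finite group acts on a surface with quotient singularities,
then the holomorphic forms on a resolution of the quotient are the invariant forms on a resolution
of the surface (cf. \cite{St}). Next, let $D\to\pp^1$ be a connected abelian cover with group $G$
and local monodromies $g_1,\dots,g_r$. For a character $\kappa\ne1$ write
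$\kappa(g_l)=e^{2\pi i\alpha_l}$ with $0\le\alpha_l<1$, and set
\begin{equation}\label{CW}
\mu(\kappa):=\alpha_1+\dots+\alpha_r-1 .
\end{equation}
By the Chevalley--Weil formula, the multiplicities of $\kappa$ and $\kappa\inv$ in $H^0(K_D)$ are
$\mu(\kappa)$ and $\mu(\kappa\inv)$, in an order that depends on conventions. These two numbers will
always be equal below.
\smallskip

\noindent{\bf The quartic:} Let $W\subset\pp^3$ be defined by the vanishing of
\begin{align*}
Q&:=2(x_0^4+x_1^4+x_2^4+x_3^4)+5(x_0^2x_1^2+x_2^2x_3^2)+6x_0x_1x_2x_3\\
&\phantom{:}=2(x_0^2-x_1^2)^2+2(x_2^2+x_3^2)^2+(3x_0x_1+x_2x_3)^2\\
&\phantom{:}=2(x_0^2+x_1^2)^2+2(x_2^2-x_3^2)^2+(x_0x_1+3x_2x_3)^2 .
\end{align*}
In each of the last two lines the three quadrics meet transversally at 8 points. This gives 16
nodes of $W$, at which $x_0^4=x_1^4$ and no coordinate vanishes.

There are no other singularities. Indeed, set $u=x_0x_1$ and $v=x_2x_3$. The equations
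$x_l\,\partial Q/\partial x_l=0$ give $x_0^4=x_1^4=\epsilon u^2$ and $x_2^4=x_3^4=\epsilon'v^2$ for
some signs $\epsilon,\epsilon'$, and then
$$u\bigl((8\epsilon+10)u+6v\bigr)=v\bigl((8\epsilon'+10)v+6u\bigr)=0.$$
So $uv\neq0$ and $\epsilon=-\epsilon'$, and we find the 16 points above.

Therefore $W$ is a Kummer surface (cf. \cite{Ni}): $W=A/\si$, with $A$ an abelian surface and
$\si=-1$. Every automorphism of $W$ lifts to an automorphism of $A$ commuting with $\si$. The
pull-back $L$ of $\OO_W(1)$ is ample with $L^2=8$, so $x_0,\dots,x_3$ is a basis of $H^0(A,L)$.
\smallskip

\noindent{\bf The pencil:} For $\la\in\pp^1$ let $C_\la$ be the section of $W$ by the plane
$x_1=\la x_0$. It has equation
$$f(\la)x_0^4+6\la x_0^2x_2x_3+2x_2^4+5x_2^2x_3^2+2x_3^4=0,\qquad f(\la):=(\la^2+2)(2\la^2+1).$$
Let $F_\la\in|L|$ be its preimage in $A$. The pencil $\{F_\la\}$ has 8 simple base points, lying
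over the line $x_0=x_1=0$. The curves $C_0$ and $C_\infty$ are smooth and miss the nodes of $W$.
Hence $F_\la$ is smooth for $\la$ outside a finite set $\Delta\subset\C^*$, and it is then a curve of
genus 5, \'etale over the smooth quartic $C_\la$.

If $f(\la)=0$, then $C_\la$ also misses the nodes of $W$. Solving its equation for $x_0^2$ shows that
it is irreducible of geometric genus 2. So its only singularity is the node $w_\la:=(1:\la:0:0)$,
with tangent cone $x_2x_3=0$, and $F_\la$ has exactly two singular points, both nodes.

\begin{lem}\label{group}
The automorphisms $\diag(1,1,i,-i)$, $\diag(1,1,-1,-1)$ and $\diag(1,-1,-1,1)$ of $W$ have lifts
$\ga$, $\tau$ and $\tau'$ to $A$ with the following properties:
\begin{enumerate}
\item[(i)] $\tau$ and $\tau'$ are translations, the linear part of $\ga$ has eigenvalues $\pm i$, and
$\ga^2=\si\tau$;
\item[(ii)] $\ga,\tau,\tau'$ are a basis of an abelian group $\Ga\cong\Z_4\times\Z_2\times\Z_2$;
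\item[(iii)] the fixed points of $\ga^2$ are the $8$ base points and the nodes of the four curves
$F_\la$ with $f(\la)=0$;
\item[(iv)] $\ga$ fixes the nodes of $F_\la$ if $\la^2=-2$, exchanges them if $\la^2=-1/2$, and fixes
no base point.
\end{enumerate}
\end{lem}
\begin{proof}
Call $\bar\ga,\bar\tau,\bar\tau'$ the three automorphisms, and let $\bar\beta$ be the permutation
$(x_0,x_1,x_2,x_3)\mapsto(x_2,x_3,x_0,x_1)$. Then $\bar\tau=\bar\ga^2$ and
$\bar\tau'=[\bar\ga,\bar\beta]$ in $PGL_4$. The matrices $\bar\ga$ and $\bar\beta$ generate a finite
2-group, preserve $Q$ and have determinant 1. So they preserve the 2-form of $W$, and the linear
parts of the lifts of $\langle\bar\ga,\bar\beta\rangle$ form a 2-group $H\subset SL_2(\C)$.

An element of $H$ of order 8 would have trace $\pm2\sqrt2$ on $H^1(A,\Z)$, which is absurd. Since
$-1$ is the only involution of $SL_2(\C)$, all squares in $H$ are $\pm1$, and hence so are all
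commutators. Thus $\bar\tau$ and $\bar\tau'$ lift to translations $\tau$ and $\tau'$.

A translation commuting with $\si$ has order at most 2, while $\bar\ga$ has order 4. So the linear
part of a lift $\ga$ of $\bar\ga$ is not $\pm1$, and (i) follows. The commutators of $\ga$ with $\tau$
and $\tau'$ are translations inducing the identity on $W$, so they are trivial. The group $\Ga$
contains $\si$ and $\Ga/\si$ has order 8. This proves (ii).

The fixed points of $\bar\tau$ on $W$ are the four points on $x_0=x_1=0$ and the four points
$w_\la$. As $\tau$ acts freely, $\si\tau$ fixes their preimages, whence (iii).

The fixed points of $\bar\ga$ on $W$ are the $w_\la$. The two points over $w_\la$ are fixed by one of
$\ga$, $\si\ga$ and exchanged by the other. By (i), each of $\ga$, $\si\ga$ has 4 fixed points on
$A$. Moreover $\tau'$ commutes with $\ga$, and $\bar\tau'(w_\la)=w_{-\la}$. So (iv) holds, possibly
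after replacing $\ga$ by $\si\ga$.
\end{proof}

Notice that $\ga$ and $\tau$ preserve each $F_\la$, while $\tau'(F_\la)=F_{-\la}$.
\smallskip

\noindent{\bf Two singularities:} We will meet two quotients of the singularity $xy=s^4$. Writing
$(x,y,s)=(a^4,b^4,ab)$ one sees that they are the cyclic singularities in the following table. Here
$\rho$ is the minimal resolution, $E_l$ are its exceptional curves, and $K=\rho^*K-\sum a_lE_l$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
\text{action on }(x,y,s)&\text{type}&-E_l^2&a_l&K^2-(\rho^*K)^2\\ \hline
(-1,-1,-1)&\frac18(1,3)&3,\,3&\frac12,\,\frac12&-1\\[2pt]
(i,-i,\pm i)&\frac1{16}(1,3)&6,\,2,\,2&\frac34,\,\frac12,\,\frac14&-3
\end{array}
\end{equation}
The two branches of $s=0$ give the toric boundary, so their strict transforms meet the chain
transversally at opposite ends. In both cases the coefficients $a_l$ of the two ends add up to 1.

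\section{Construction of the regular covers with given invariants}
In this section we prove Theorem \ref{main}, (i). We take a cover $D\to\pp^1$ with group
$G\subset\Ga$, we pull back the pencil $\{F_\la\}$ by an equivariant map $D\to\pp^1$, and we divide by
$G$. The monodromy of $D$ is chosen so that $D$ becomes rational after dividing by the translations
in $G$. This is what makes $\si$ act trivially on the 2-forms of the quotient.
\smallskip

\noindent{\bf Example 1:} Fix integers $\nu\ge1$ and $m\ge0$, with $(\nu,m)\neq(1,0)$. Let $\fie(w)$
be an odd rational function of degree $\nu$, for instance $w^\nu$ or $w^{\nu-1}+w\inv$ according to
parity. After multiplying $\fie$ by a general constant, no critical value of $\fie$ lies in $\Delta$.
We regard $\fie^2$ as a function of $t:=w^2$.

Choose distinct points $p_1,p_2,t_1,\dots,t_m\in\C^*$ of the $t$-line. They are general, except that
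we may impose either or both of the conditions
$$\fie^2(p_1)=-1/2,\qquad \fie^2(p_2)=-2.$$
If the condition on $p_l$ is imposed, we call $p_l$ {\em special} and set $\epsilon_l=1$. Otherwise we
set $\epsilon_l=0$. Let $D\to\pp^1$ be the connected abelian cover with the following branch points
and monodromies:
$$\begin{array}{c|c|c|c|c}
p_1&p_2&0&\infty&t_1,\dots,t_m\\ \hline
\ga&\ga\inv&\tau'&\tau'\tau^m&\tau
\end{array}$$
Its group $G$ is the subgroup of $\Ga$ generated by these elements. The quotient of $D$ by
$G\cap\langle\ga,\tau\rangle$ is the $w$-line. So $\fie$ is a function on $D$, invariant under
$G\cap\langle\ga,\tau\rangle$ and anti-invariant under $\tau'$. It follows that the diagonal action of
$G$ on $A\times D$ preserves the surface
$$V:=\{(a,z)\in A\times D\mid a\in F_{\fie(z)}\}.$$
We let $X$ be the minimal resolution of $V/G$. It is fibred over $D/G=\pp^1$ with general fibre
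$F_\la$, and $\si\times\mathrm{Id}$ induces an involution of $X$, again denoted by $\si$.

Let $N$ be the polar divisor of $\fie$ on $D$. Then $V$ is an ample divisor of class $L\boxtimes N$, and
$$\deg N=\nu|G|/2;\qquad 2g(D)-2=(m+1)|G|/2.$$
\smallskip

\noindent{\em The singularities.} The surface $V$ is the pull-back via $\fie\colon D\to\pp^1$ of the
blow up of $A$ at the base points. The only ramification of $\fie$ over $\Delta$ occurs above the
special points, and it has order 4. So $V$ is smooth, except at the nodes of the fibres over special
points. By the equivariant Morse lemma, $V$ is given there by $xy=s^4$. Here $s$ is a coordinate on
$D$, and the stabilizer acts on $x,y$ as it does on $x_2/x_0,x_3/x_0$.

Translations act freely on $A$, so points with nontrivial stabilizer lie over $p_1$ and $p_2$. The
fibre of $V/G$ over $p_l$ is supported on a curve $F_\la/\langle\ga\rangle$. By Lemma \ref{group} and
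\eqref{table}, the singularities of $V/G$ are:
\begin{itemize}
\item four $A_1$ points over each of $p_1$, $p_2$, coming from the base points;
\item one point $\frac18(1,3)$ if $p_1$ is special;
\item two points $\frac1{16}(1,3)$ if $p_2$ is special.
\end{itemize}
\smallskip

\noindent{\em The invariants.} By adjunction $K_V$ is the restriction of $L\boxtimes(K_D+N)$. Hence it
is ample, and
\begin{align*}
K_V^2&=24\deg N+32(g(D)-1)=(12\nu+8m+8)|G|,\\
\chi(\OO_V)&=4(\deg N+g(D)-1)=(2\nu+m+1)|G|.
\end{align*}
The map $V\to V/G$ is \'etale in codimension 1. So $K_{V/G}$ is ample, and $K_X^2$ is computed from
\eqref{table}.

If no point is special, then $V$ is smooth and $G$ acts freely outside $4|G|$ points with stabilizer
of order 2. The holomorphic Lefschetz formula gives $\chi(X)=\chi(\OO_V)/|G|+1$. When $p_1$ and $p_2$
move, $V/G$ varies in a flat family of surfaces with rational singularities, so the same value holds
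in all cases.

Kodaira vanishing gives $H^1(\OO_V)=H^1(\OO_A)\oplus H^1(\OO_D)$, and neither summand has nonzero
$G$-invariants. Summing up:
\begin{equation}\label{invariants}
q(X)=0;\quad \chi(X)=2\nu+m+2;\quad K_X^2=12\nu+8m+8-\epsilon_1-6\epsilon_2 .
\end{equation}
In particular $p_g(X)\ge4$.
\smallskip

\noindent{\em The canonical map.} We have $H^0(K_X)=H^0(K_V)^G$, and there is an equivariant residue
sequence
$$H^0(K_{A\times D}+V)\to H^0(K_V)\to H^1(K_{A\times D}).$$
Let $\omega$ be a nonzero 2-form on $A$. The space on the left is spanned by the forms
\begin{equation}\label{forms}
\frac{x_k}{x_1-\fie x_0}\,\omega\wedge\eta,\qquad 0\le k\le 3,\quad\eta\in H^0(K_D+N),
\end{equation}
which are $\si$-invariant. So the $\si$-anti-invariant part of $H^0(K_V)$ injects into that of
$H^1(K_{A\times D})$, which is $H^1(K_A)\otimes H^0(K_D)$.

The two characters of $G$ occurring in $H^1(K_A)$ take the values $\pm i$ on $\ga$ and are trivial on
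translations. They have $\mu=0$ in \eqref{CW}, so $H^1(K_A)\otimes H^0(K_D)$ has no nonzero
$G$-invariants. Hence $\si$ acts trivially on $H^0(K_X)$.

Next we restrict to a general fibre $F_\la$, where $H^0(K_{F_\la})^\si=\langle x_0,x_2,x_3\rangle$. The
pull-back of $\omega$ to $V$ is $G$-invariant and restricts to a nonzero multiple of $x_0$. For $k=2,3$
the function $x_k/(x_1-\fie x_0)$ is an eigenvector of $G$, whose character $\kappa$ satisfies
$\kappa(\ga)=\pm i$. We claim that $\kappa\inv$ occurs in $H^0(K_D+N)$.

Let $O$ be a $G$-orbit of poles of $\fie$; it does not lie over $p_1$ or $p_2$. By the residue theorem,
$H^0(K_D+O)/H^0(K_D)$ is the permutation representation on $O$ minus the trivial one. This proves the
claim if $\kappa$ is trivial on the stabilizer of $O$. Otherwise $\kappa$ is nontrivial on the
monodromy at a branch point other than $p_1,p_2$. Then $\mu(\kappa)=\mu(\kappa\inv)>0$, and $\kappa\inv$
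already occurs in $H^0(K_D)$.

By the claim there is a nonzero $G$-invariant form \eqref{forms} for $k=2$ and for $k=3$. Its residue
restricts on $F_\la$ to a nonzero multiple of $x_k$. So Lemma \ref{criterion} applies, and $X$ is a good
canonical cover of degree 2.
\smallskip

\noindent{\em Minimality.} By Lemma \ref{criterion} a $(-1)$-curve must lie in a fibre. Since $K_{V/G}$
is ample and the resolution is minimal, it must be the strict transform of a component of the fibre
of $V/G$ over a special point.

This fibre is $4\Phi$, with $\Phi$ reduced and $K_{V/G}\Phi=2$. It contains at most two of the
singularities \eqref{table}, and each of them lowers the canonical degree of the strict transform
$\Phi'$ by 1. Thus $K_X\Phi'\ge0$. Since $C_\la$ is irreducible, $\Phi'$ is either irreducible or the
union of two curves exchanged by $\si$. So no component of $\Phi'$ has negative canonical degree, and
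$X$ is minimal.
\smallskip

\noindent{\em The choice of the parameters.} Let $6x-5\le y\le8x-16$; then $x\ge6$. The integer
$j:=\epsilon_1+6\epsilon_2$ takes the values $0,1,6,7$, so we can choose it in such a way that 4 divides
$y+j$. Set
$$\nu:=\frac{8x-y-8-j}{4},\qquad m:=\frac{y-6x+4+j}{2}.$$
These are integers with $\nu>0$ and $m\ge-1/2$, hence $m\ge0$. We have $2\nu+m+2=x\ge6$, so
$(\nu,m)\neq(1,0)$. By \eqref{invariants} we get $\chi(X)=x$ and $K^2_X=y$.
\bigskip

\noindent{\bf Example 2:} Here the map $D\to\pp^1$ to the base of the pencil is constant. The group
$G:=\langle\si,\tau,\tau'\rangle\cong\Z_2^3$ acts on the smooth curve $F:=F_0$. Given $x\ge5$, set
$$(m_1,m_2,m_3):=\begin{cases}(2,2,x-2)&\text{if $x$ is even,}\\ (3,3,x-4)&\text{if $x$ is odd.}\end{cases}$$
Let $D\to\pp^1$ be a $G$-cover with monodromy $\si$ at two points, and with monodromy $\tau$, $\tau'$,
$\tau\tau'$ at $m_1$, $m_2$, $m_3$ points respectively. Then $g(D)-1=2x$.

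These four involutions act freely on $F$, so $G$ acts freely on $F\times D$. Hence $X:=(F\times D)/G$ is
smooth with ample canonical class, and
$$\chi(X)=(g(F)-1)(g(D)-1)/8=x;\qquad K_X^2=8x.$$
The curve $F/G$ is the quotient of $C_0$ by the sign changes of $x_0,x_2,x_3$, which is a conic. So
$q(X)=0$ and $p_g(X)\ge4$.

We have $H^0(K_X)=(H^0(K_F)\otimes H^0(K_D))^G$ and $H^0(K_F)=H^0(K_{C_0})\oplus H^0(\Omega^1_A)$. The
character of $G$ on the second summand is trivial on translations and has $\mu=0$. So $\si$ acts
trivially on $H^0(K_X)$. The first summand is the sum of the three nontrivial characters of $G/\si$.
They occur in $H^0(K_D)$ with multiplicities $(m_k+m_l)/2-1\ge1$, for $k\neq l$. Thus Lemma
\ref{criterion} applies again, and Theorem \ref{main}, (i) is proved.

\section{The upper bound}
In this section we prove Theorem \ref{main}, (ii). The key point is an inequality for curves on
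canonical surfaces. Its proof uses filtrations of the canonical system in the manner of Xiao
\cite{Xi}. The first step, which produces a pencil, is in the spirit of Reid's work on surfaces of
small degree \cite{Re}.

Besides the theorems of Clifford and Castelnuovo (\cite{ACGH}, Ch. III), we need the following
theorem of Miyaoka and Mori (\cite{MM}; \cite{Ko}, Theorem II.5.8). If $C$ is an irreducible curve on a
smooth projective surface $Y$ with $K_YC<0$ and $H$ is nef, then every point of $C$ lies on a rational
curve of $H$-degree at most $4HC/(-K_YC)$.

\begin{prop}\label{key}
There is a constant $p_0$ with the following property. Let $S$ be a smooth surface with birational
canonical map and $p_g(S)\ge p_0$, and let $P$ be the pull-back to $S$ of the canonical class of its
minimal model $S_0$. Then every smooth irreducible curve $B\subset S$ with $B^2>0$ satisfies
$$P^2+PB>4\chi(S).$$
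\end{prop}
\begin{proof}
Write $p:=p_g(S)$ and $d:=PB$. We take $p$ large, and all the constants implied by $O(\ )$ are absolute.
Assume by contradiction that
\begin{equation}\label{absurd}
P^2+d\le4\chi(S)\le4p+4.
\end{equation}
Castelnuovo's inequality $P^2\ge3p-7$ (see \cite{Be}) and the index theorem give
$$\sqrt{3p-7}\le d\le p+11.$$

For a nonzero subspace $U\subset H^0(P)=H^0(K_S)$, let $M_U$ be the moving part of the corresponding
linear system. It is nef. For an irreducible curve $C$, let $U(-C)$ be the kernel of
$U\to H^0(C,M_U|_C)$. This is a proper subspace of $U$. If it is nonzero, then $M_U-M_{U(-C)}-C$ is
effective. We will repeatedly use that if $M$, $M'$ are nef and $M-M'-E$ is effective, then
\begin{equation}\label{cut}
M^2\ge M'^2+(M+M')E .
\end{equation}
The curve $B$ is nef, so $0\le M_UB\le d\le K_SB\le 2g(B)-2$. Hence Clifford's theorem gives
\begin{equation}\label{cliff}
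\dim U-\dim U(-B)\le M_UB/2+1 .
\end{equation}
\smallskip

\noindent{\bf Step 1:} {\em $S$ is covered by a family of irreducible curves $F$ with $PF=O(p^{1/3})$.}

Set $U_0:=H^0(P)$ and $U_{i+1}:=U_i(-B)$, and let $U_n$ be the last nonzero term. Write $h_i:=\dim U_i$,
$M_i:=M_{U_i}$ and $d_i:=M_iB$. For $i<n$ we have
$$d_i\ge d_{i+1}+1;\qquad M_i^2\ge M_{i+1}^2+d_i+d_{i+1}.$$
Summing, we get $n^2\le P^2$, so $n=O(\sqrt p)$. The second inequality and \eqref{cliff} show that
$M_i^2+d_i-4h_i$ grows by at most 4 when $i$ grows by 1. For $i=0$ this number is at most 4 by
\eqref{absurd}, so it is always at most $4n+4$.

Let $i$ be the last index with $h_i\ge p^{2/3}$, and write $U,M,h$ for $U_i,M_i,h_i$. By \eqref{cliff} we
have $d_i\ge2h-2p^{2/3}-2$. Hence
\begin{equation}\label{small}
M^2\le2h+\tfrac94p^{2/3}\le\tfrac{17}4h .
\end{equation}

If $U$ is composed with a pencil, then $M\equiv aF$, where $F$ is a general member of an irreducible
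pencil and $a\ge h-1$. So $PF\le P^2/(h-1)=O(p^{1/3})$.

Otherwise $U$ gives a map of degree $\delta$ onto a surface in $\pp^{h-1}$. Let $Y$ be a resolution of this
surface, $H$ the pull-back of the hyperplane class, and $C\in|H|$ a general curve. Set $e:=H^2$. We have
$e\ge h-2$ and $\delta e\le M^2$.

Assume first that $e\le3h/2$. Then $h^0(H|_C)\ge h-1>e/2+1$, so $H|_C$ is nonspecial and $g(C)\le e+2-h$.
It follows that
$$K_YC\le e+2-2h\le-e/4.$$
By the theorem of Miyaoka and Mori, $Y$ is covered by curves of $H$-degree at most 16. Taking components of
their preimages, we obtain a covering family of irreducible curves $F\subset S$, each imposing at most 17
conditions on $U$. Then $\lfloor(h-1)/17\rfloor$ of them lie in one divisor of $|M|$, and again
$PF=O(p^{1/3})$.

Assume now that $e>3h/2$, so that $\delta\le2$ by \eqref{small}. Castelnuovo's bound for the image of $C$
in $\pp^{h-2}$ reads
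$$g(C)\le\sum_{l\ge1}\max\{0,\,e-1-l(h-3)\}.$$
Since $e\le 17h/4$, this gives $K_YH=O(h)$. It also gives $g(C)<e$ if $e\le3h-8$. If $\delta=1$, then
$K_YH\ge H^2$, because $U$ consists of canonical forms. So $g(C)>e$, and hence $e\ge3h-7$. Thus
$M^2\ge3h-7$ for both values of $\delta$, and \eqref{small} yields $h=O(p^{2/3})$.

If $Y$ is of general type with minimal model $Y_0$, the index theorem now gives
\begin{equation}\label{volume}
K_{Y_0}^2\le(K_YH)^2/e=O(p^{2/3}).
\end{equation}
Since $P^2\ge3p-7$, this excludes $\delta=1$. So $\delta=2$. Moreover $p_g(Y)>0$: otherwise the covering
involution would act as $-1$ on $H^0(K_S)$, and the canonical map of $S$ would not be birational. Hence $Y$
has a minimal model $Y_0$ with $K:=K_{Y_0}$ nef.

The surface $S$ is birational to a double cover of $Y_0$ branched on a reduced divisor of class $2\Lambda$.
Let $\pi\colon \tilde S\to Y_0$ be its canonical resolution. By \cite{BHPV}, V.22, there are integers
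$m_l\ge1$ such that
\begin{align*}
K_{\tilde S}^2&=2(K+\Lambda)^2-2\textstyle\sum(m_l-1)^2,\\
\chi(S)&=2\chi(Y)+\tfrac12\Lambda(K+\Lambda)-\tfrac12\textstyle\sum m_l(m_l-1).
\end{align*}
Denote by $P$ also the pull-back of $K_{S_0}$ to $\tilde S$. We have $P^2\ge K_{\tilde S}^2$ and
$2K(K+\Lambda)=K_{\tilde S}\,\pi^*K\ge P\,\pi^*K$. Therefore $P^2\ge4\chi(S)-8\chi(Y)+P\,\pi^*K$, and
\eqref{absurd} gives
\begin{equation}\label{double}
d+P\,\pi^*K\le8\chi(Y).
\end{equation}

Suppose that $Y$ is of general type. Then $\chi(Y)\le K^2/2+3\le4K^2$ by Noether's inequality, and
$(P\,\pi^*K)^2\ge2P^2K^2$ by the index theorem. So \eqref{double} gives $K^2\ge P^2/512$, contradicting
\eqref{volume}.

Thus $Y$ is not of general type. Since $\chi(Y)\ge d/8$ is large, $Y_0$ is properly elliptic. Then
$K\equiv aE$, where $E$ is a general fibre and $a\ge\chi(Y)-2$. Now \eqref{double} gives $P\,\pi^*E\le9$,
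and Step 1 is complete.
\smallskip

By the index theorem, the images in $S_0$ of the curves of Step 1 have self-intersection 0. So they are the
fibres of a fibration of $S_0$, and hence of $S$, of genus $g=O(p^{1/3})$. From now on $F$ is a general fibre.
It is not hyperelliptic, since the canonical map of $S$ is birational. In particular $g\ge3$.

Set $k:=BF$. Components of fibres have self-intersection at most 0, and by Arakelov's theorem \cite{Ar} so
do sections of a fibration of genus at least 2. Hence $k\ge2$.
\smallskip

\noindent{\bf Step 2:} {\em The case $g\ge4$.}

We change notation and filter by $F$. Set $U_0:=H^0(P-B)$, regarded as a subspace of $H^0(P)$. By Clifford's
theorem on $B$,
\begin{equation}\label{half}
h:=\dim U_0\ge p-d/2-1\ge(p-13)/2.
\end{equation}
Set $U_{j+1}:=U_j(-F)$, and let $U_a$ be the last nonzero term. Write $M_j:=M_{U_j}$, $e_j:=M_jF$ and
$r_j:=\dim U_j-\dim U_{j+1}$. Then $\sum_{j=0}^ar_j=h$, and the sequence $e_j$ is non-increasing.

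The class $K_F-B|_F-M_j|_F$ is effective and $F$ is not hyperelliptic, so $r_j\le g-2$. If $e_j=0$, then
$r_j=1$. If $e_j>0$, then $e_j\ge2r_j-1$ by the strict form of Clifford's theorem. In this case also
$e_j\ge3$, since the moving part of $U_j$ cuts a free series on a general fibre.

Let $j_1<\dots<j_s=a$ be the last indices of the maximal intervals on which $e_j$ is constant, and set
$M':=M_{j_1}$. The classes
$$P-M'-B-j_1F,\qquad M'-(a-j_1)F,\qquad M_{j_{l-1}}-M_{j_l}-(j_l-j_{l-1})F$$
are effective. By \eqref{cut} and the nefness of $B$ we obtain
\begin{align*}
P^2&\ge M'^2+d+M'B+j_1(2g-2+e_0),\\
M'B&\ge2(a-j_1),\\
M'^2&\ge\textstyle\sum_{l=2}^s(j_l-j_{l-1})(e_{j_{l-1}}+e_{j_l}).
\end{align*}
Adding up, $P^2\ge d+\sum_{j=1}^ac_j$, where
$$c_j:=\begin{cases}2g-2+e_j&\text{if }j\le j_1,\\ 2+e_{j_{l-1}}+e_j&\text{if }j_{l-1}<j\le j_l,\ l\geq 2.\end{cases}$$
In the second case $e_{j_{l-1}}\ge\max\{3,e_j+1\}$.

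We claim that $c_j\ge4r_j+1$ for all $j$. If $e_j>0$, this follows from $e_j\ge2r_j-1$ and $g\ge r_j+2$. If
$e_j=0$, then $r_j=1$, and $c_j\ge5$ because $g\ge4$. Hence $P^2\ge d+4(h-r_0)+a$. Since $r_0\le g$ and
$a+1\ge h/g$, inequality \eqref{half} gives
$$P^2+d\ge4p-5-4g+\frac{p-13}{2g}.$$
As $g=O(p^{1/3})$, this contradicts \eqref{absurd}.
\smallskip

\noindent{\bf Step 3:} {\em The case $g=3$.}

In the filtration of Step 2 all the $r_j$ are now equal to 1, so $a=h-1$. Write $P\equiv B+aF+Z$ with $Z$
effective. Then $p+11\ge d\ge ka\ge k(p-15)/2$, so $k=2$ and $ZF=2$. Moreover, by \eqref{half},
$$P^2=d+4a+PZ\ge4p-d-8+PZ.$$
So $PZ\le12$ by \eqref{absurd}. Therefore $Z$ has a component $T$ with $TF>0$ and $PT\le12$, and
$h^0(P-T)\ge p-13$.

We now filter by $F$ the space $U_0:=H^0(P-T)$, and we define $a$, $M_j$, $e_j$, $r_j$ anew as in Step 2. We
have $e_j\le3$. So either $e_j=3$ and $r_j\le2$, or $e_j=0$ and $r_j=1$. Let $u\le a$ be the number of indices
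$j\ge1$ with $e_j=3$. Then $p-13\le2+u+a$.

If $e_0=3$, then \eqref{cut} gives $P^2\ge7u+M_u^2\ge7u+3(a-u)$. If $e_0=0$, then $u=0$ and $P^2\ge4a$. In both
cases $P^2\ge4u+3a$. Since $P-aF$ is effective, we also have $d\ge2a$. Hence
$$P^2+d\ge4u+5a\ge\tfrac92(u+a)\ge\tfrac92(p-15),$$
which again contradicts \eqref{absurd}.
\end{proof}

\begin{thm}\label{bound}
Let $X\to S$ be a good canonical cover of degree $2$, with $X$ minimal and $p_g(X)\ge p_0$. Then:
$$K_X^2\le8\chi(X).$$
\end{thm}
\begin{proof}
The covering involution $\si$ is biregular and acts trivially on $H^0(K_X)$. Its fixed locus consists of
isolated points and of a smooth curve $R$, possibly empty or disconnected.

Let $H^\pm$ be the eigenspaces of $\si$ in $H^2(X,\mathbb R)$. The classes in $H^-$ have type $(1,1)$ and are
orthogonal to $K_X$, so $H^-$ is negative definite. The signature of $X$ is $K_X^2-8\chi(X)$. The equivariant
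signature theorem (\cite{AS}, \S 6) says that $\sign H^+-\sign H^-=R^2$. Hence
$$K_X^2-8\chi(X)=R^2-2\dim H^-.$$

Assume that $K_X^2>8\chi(X)$. Then $R$ has a component $R_0$ with $R_0^2>0$. The other components are disjoint
from $R_0$, so they have negative self-intersection. It follows that
\begin{equation}\label{sig}
K_X^2\le8\chi(X)+R_0^2 .
\end{equation}

Let $\varepsilon\colon X'\to X$ be the blow up of the isolated fixed points. We may take $S=X'/\si$, which is
smooth. Let $\pi\colon X'\to S$ be the quotient map. The curve $B:=\pi(R_0)$ is smooth and irreducible, with
$B^2=2R_0^2>0$.

By the Hurwitz formula $\varepsilon^*K_X=\pi^*K_S+R$. With $P$ as in Proposition \ref{key}, the classes
$\varepsilon^*K_X$ and $\pi^*P+R_0$ are nef and their difference is effective. Therefore
$$K_X^2\ge(\pi^*P+R_0)^2=2P^2+2PB+R_0^2 .$$
Comparing with \eqref{sig} we get $P^2+PB\le4\chi(X)$. But $\chi(X)\le\chi(S)$, since $p_g(X)=p_g(S)$ and
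$q(X)\ge q(S)$. This contradicts Proposition \ref{key}.
\end{proof}

Since $p_g(X)\ge\chi(X)-1$, Theorem \ref{main}, (ii) holds with $\chi_0=p_0+1$. The last assertion of Theorem
\ref{main} follows from (i), (ii) and \eqref{old}.

\begin{rem}
For large $\chi$, Theorem \ref{main} does not decide the values $6\chi-20\le K^2\le6\chi-6$ and
$8\chi-15\le K^2\le8\chi-1$. Nor do we settle whether good canonical covers of degree $3$ can have unbounded
invariants. Such covers satisfy $K^2\ge9p_g-21$, so the only limit slope that they could add to $[6,8]$ is $9$.
\end{rem}

\end{document}
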